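\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rd}{\mathbb{R}^{d}}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\BJ}{\operatorname{Op}_{\mathrm{BJ}}}

\begin{document}
\title[Born-Jordan Operators on Modulation Spaces]{Born-Jordan Operators on Modulation Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Born-Jordan operators extend to general symbols the earliest quantization rule of matrix mechanics. For symbols in modulation spaces, Cordero, de Gosson and Nicola found sufficient conditions and necessary conditions for their boundedness on modulation spaces. We give a short proof of their theorem, all endpoints included. Both directions rest on the positivity of a single Gaussian integral. We need no estimate of the Cohen kernel and no previous result on pseudodifferential operators.
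\end{abstract}

\maketitle

\section{Introduction}

The ordering rule of Born and Jordan \cite{bj} dates from 1925 and associates an operator with each polynomial on the phase space. Its extension to arbitrary symbols is best described through a time-frequency representation, which is also valued in signal analysis because it reduces interferences \cite{bdo}.

Let us give the definitions. For $f,g\in\cS(\rd)$ and $\tau\in[0,1]$, the (cross-)$\tau$-Wigner distribution is
\begin{equation}\label{tauwig}
W_\tau(g,f)(x,\omega)=\int_{\rd}e^{-2\pi iy\omega}g(x+\tau y)\overline{f(x-(1-\tau)y)}\,dy,
\end{equation}
and $W=W_{1/2}$ is the Wigner distribution. The Born-Jordan distribution is
\[
Q(g,f)=W(g,f)\ast\cF_\sigma\Theta,\qquad \Theta(x,\omega)=\frac{\sin(\pi x\omega)}{\pi x\omega},
\]
where $\cF_\sigma$ is the symplectic Fourier transform and $\Theta=1$ when $x\omega=0$. A symbol $a\in\cS'(\rdd)$ then determines the Born-Jordan operator $\BJ(a):\cS(\rd)\to\cS'(\rd)$ through
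\[
\langle\BJ(a)f,g\rangle=\langle a,Q(g,f)\rangle .
\]

Our subject is the following result of Cordero, de Gosson and Nicola \cite[Theorem 1.1]{cgn}. Here $M^{p,q}$ is Feichtinger's modulation space (see Section 2), $\cM^{p,q}$ is the closure of $\cS$ in it, and $1/q+1/q'=1$.

\begin{theorem}\label{main}
Let $1\leq p,q,r_1,r_2\leq\infty$. If
\begin{equation}\label{condp}
p\leq q'
\end{equation}
and
\begin{equation}\label{condq}
q\leq\min\{r_1,r_2,r_1',r_2'\},
\end{equation}
then for each $a\in M^{p,q}(\rdd)$ the operator $\BJ(a)$ has a unique bounded extension from $\cM^{r_1,r_2}(\rd)$ to itself, and
\begin{equation}\label{est}
\|\BJ(a)f\|_{M^{r_1,r_2}}\lesssim\|a\|_{M^{p,q}}\|f\|_{M^{r_1,r_2}},\qquad f\in\cM^{r_1,r_2}(\rd).
\end{equation}
Conversely, this conclusion implies \eqref{condp} and
\begin{equation}\label{condr}
\max\Big\{\frac1{r_1},\frac1{r_2},\frac1{r_1'},\frac1{r_2'}\Big\}\leq\frac1p+\frac1q .
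\end{equation}
\end{theorem}

In \cite{cgn} the sufficient part is obtained by computing the short-time Fourier transform of $\Theta$, applying the convolution relations for modulation spaces, and quoting the corresponding theorem for Weyl operators. The necessary part requires lower bounds for modulation space norms of $Q$ on several families of Gaussians. These come from cut-offs and multiplier estimates in Wiener amalgam spaces, and are combined with a passage to adjoints and a conjugation by the Fourier transform.

Later work offers other routes to the sufficient part, based on the formula $Q=\int_0^1W_\tau\,d\tau$ of Boggiatto, De Donno and Oliaro \cite{bdo}. De Gosson and Toft \cite{gt} average the operators that convert one quantization into another. They rely on the continuity of these operators on $M^{p,q}$ and on known boundedness theorems for pseudodifferential operators. Closest to our argument is the work of Cordero, D'Elia and Trapasso \cite{cdt}, who estimate $W_\tau$ uniformly in $\tau$. The natural window for this purpose is $\Phi_\tau=W_\tau(\varphi,\varphi)$, with $\varphi$ a Gaussian. Since it varies with $\tau$, they return to the fixed window $\Phi=\varphi\otimes\varphi$ by a change-of-window inequality and a uniform bound for $\|\Phi_\tau\|_{M^{1,1}}$.

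Our proof is organized around the number $c_\tau=\langle\Phi,\Phi_\tau\rangle$, which is the integral of a positive function. There are three simplifications.
\begin{itemize}
\item[(i)] We analyze the symbol with the window $\Phi$ and $W_\tau(g,f)$ with the window $\Phi_\tau$. The orthogonality relations permit this at the price of the scalar factor $c_\tau$, so the change of window and the estimates of $\Phi_\tau$ disappear.
\item[(ii)] For the converse we rescale the symbol together with the signal. The resulting matrix coefficient of the operator equals $\int_0^1c_\tau\,d\tau$ at every scale. This gives \eqref{condp} without estimating any norm of $Q$.
\item[(iii)] Condition \eqref{condp} says that $1/p+1/q\geq1$. Hence it implies \eqref{condr}, which needs no separate proof.
\end{itemize}

The other ingredients are known, and we include their short proofs. The product formula of Lemma \ref{product} is \cite[Lemma 14.5.1]{book} for $\tau=1/2$ and appears in \cite{cdt} for all $\tau$. We combine it with Young's inequality as Cordero and Nicola \cite{cn} do for the Wigner distribution; see also Toft \cite{toft}. Rescaled Gaussian signals are the test functions of \cite{cgn}, and the dilation covariance behind (ii) is discussed in \cite{dg}.

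Section 2 collects the textbook facts that we use. Section 3 contains three properties of $W_\tau$. In Section 4 we prove Theorem \ref{main}, and we observe that its necessary conditions are not sufficient.

\section{Preliminaries}

We write $x\omega$ for the scalar product. The pairing $\langle\cdot,\cdot\rangle$ is antilinear in the second argument, and the constants implied by $\lesssim$ and $\asymp$ depend only on $d$ and the exponents. For $w=(w_1,w_2)\in\rdd$ we set $Jw=(w_2,-w_1)$. The symplectic Fourier transform
\[
\cF_\sigma F(\zeta)=\int_{\rdd}e^{-2\pi i(\zeta_2x-\zeta_1\omega)}F(x,\omega)\,dx\,d\omega
\]
is an involution and turns convolutions into products. Throughout,
\[
\varphi(t)=2^{d/4}e^{-\pi|t|^2},\quad t\in\rd,\qquad \Phi=\varphi\otimes\varphi .
\]
Thus $\|\varphi\|_{L^2}=1$, and $\varphi$ is its own Fourier transform.

\medskip\noindent\textbf{Mixed-norm spaces.}
For $1\leq p,q\leq\infty$, the $L^{p,q}$ norm of a function on $\mathbb{R}^n\times\mathbb{R}^n$ is the $L^p$ norm in the first variable followed by the $L^q$ norm in the second. H\"older's inequality, its converse and Young's inequality hold for these norms, for all exponents in $[1,\infty]$ \cite{bp}. The last one reads
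\begin{equation}\label{young}
\|F\ast G\|_{L^{s_1,s_2}}\leq\|F\|_{L^{\alpha_1,\alpha_2}}\|G\|_{L^{\beta_1,\beta_2}},\qquad \frac1{\alpha_i}+\frac1{\beta_i}=1+\frac1{s_i}.
\end{equation}

\medskip\noindent\textbf{Modulation spaces.}
Let $\pi(x,\omega)\gamma(t)=e^{2\pi it\omega}\gamma(t-x)$. The short-time Fourier transform of $u\in\cS'(\mathbb{R}^n)$ with window $\gamma\in\cS(\mathbb{R}^n)$ is $V_\gamma u(z)=\langle u,\pi(z)\gamma\rangle$. The spaces $M^{p,q}(\rd)$ and $M^{p,q}(\rdd)$ are defined by the finiteness of
\[
\|f\|_{M^{p,q}}=\|V_\varphi f\|_{L^{p,q}},\qquad \|a\|_{M^{p,q}}=\|V_\Phi a\|_{L^{p,q}},
\]
respectively. They increase with $p$ and $q$, with continuous inclusions, and $\cS$ is dense in $M^{p,q}$ when $p,q<\infty$ \cite[Theorem 12.2.2, Proposition 11.3.4]{book}.

For $u\in\cS'(\mathbb{R}^n)$ and $h,\gamma_1,\gamma_2\in\cS(\mathbb{R}^n)$ we have the orthogonality relations \cite[Theorem 3.2.1, Corollary 11.2.7]{book}
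\begin{equation}\label{orth}
\langle\gamma_2,\gamma_1\rangle\,\langle u,h\rangle=\int_{\mathbb{R}^{2n}}V_{\gamma_1}u(z)\,\overline{V_{\gamma_2}h(z)}\,dz .
\end{equation}
We shall also use the usual duality: for $u\in\cS'(\rd)$ and $1\leq p,q\leq\infty$,
\begin{equation}\label{dual}
\|u\|_{M^{p,q}}\asymp\sup\big\{|\langle u,h\rangle|:\ h\in\cS(\rd),\ \|h\|_{M^{p',q'}}\leq1\big\}.
\end{equation}
Let us recall why no endpoint is excluded. The bound $\gtrsim$ follows from \eqref{orth} and H\"older's inequality. If $G$ is bounded with compact support, then $h=\int G(z)\pi(z)\varphi\,dz$ belongs to $\cS(\rd)$, with $\langle u,h\rangle=\int V_\varphi u\,\overline{G}$ and $|V_\varphi h|\leq|G|\ast|V_\varphi\varphi|$. So $\lesssim$ follows from \eqref{young} and the converse of H\"older's inequality.

\section{Analysis of the $\tau$-Wigner distributions}

By \eqref{tauwig}, $W_\tau(g,f)$ is obtained from $g\otimes\bar f$ by a linear, measure-preserving change of variables and a partial Fourier transform. Hence $\tau\mapsto W_\tau(g,f)$ is continuous from $[0,1]$ to $\cS(\rdd)$, and Plancherel's theorem gives Moyal's formula
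\begin{equation}\label{moyal}
\langle W_\tau(g,f),W_\tau(g_0,f_0)\rangle=\langle g,g_0\rangle\overline{\langle f,f_0\rangle}.
\end{equation}

\begin{lemma}\label{average}
For $a\in\cS'(\rdd)$ and $f,g\in\cS(\rd)$,
\[
\langle\BJ(a)f,g\rangle=\int_0^1\langle a,W_\tau(g,f)\rangle\,d\tau .
\]
\end{lemma}

\begin{proof}
Fourier inversion and a translation in $x$ give
\begin{align*}
\cF_\sigma W_\tau(g,f)(\zeta)&=\int_{\rd}e^{-2\pi i\zeta_2x}g(x+\tau\zeta_1)\overline{f(x-(1-\tau)\zeta_1)}\,dx\\
&=e^{2\pi i(\tau-\frac12)\zeta_1\zeta_2}\,\cF_\sigma W(g,f)(\zeta).
\end{align*}
The integral of the last exponential over $\tau\in[0,1]$ is $\Theta(\zeta)$. Thus $Q(g,f)=\int_0^1W_\tau(g,f)\,d\tau$, with convergence in $\cS(\rdd)$, and we may pair this identity with $a$.
\end{proof}

From now on we write $\Phi_\tau=W_\tau(\varphi,\varphi)$.

\begin{lemma}\label{product}
Let $f,g\in\cS(\rd)$, $v,w\in\rdd$ and $z=v+((1-\tau)w_1,\tau w_2)$. Then
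\[
|V_{\Phi_\tau}W_\tau(g,f)(z,Jw)|=|V_\varphi g(v+w)|\,|V_\varphi f(v)|.
\]
\end{lemma}

\begin{proof}
The substitution $y\mapsto y+w_1$ shows that
\begin{align*}
&W_\tau(\pi(v+w)\varphi,\pi(v)\varphi)(x,\omega)\\
&\quad=e^{2\pi ixw_2}\int_{\rd}e^{-2\pi iy(\omega-z_2)}\varphi(x+\tau y-v_1-w_1)\,\varphi(x-(1-\tau)y-v_1)\,dy\\
&\quad=e^{2\pi iw_1z_2}\,e^{2\pi i(xw_2-\omega w_1)}\,\Phi_\tau(x-z_1,\omega-z_2).
\end{align*}
Up to a constant of modulus one, this is $\pi(z,Jw)\Phi_\tau$. Now apply \eqref{moyal}.
\end{proof}

The next fact is used in both parts of Theorem \ref{main}.

\begin{lemma}\label{positive}
There is $c>0$, depending only on $d$, such that
\[
c_\tau:=\langle\Phi,\Phi_\tau\rangle\geq c,\qquad \tau\in[0,1].
\]
\end{lemma}

\begin{proof}
By Plancherel's theorem in the second variable,
\[
c_\tau=\int_{\rdd}\varphi(x)\varphi(y)\varphi(x+\tau y)\varphi(x-(1-\tau)y)\,dx\,dy .
\]
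This is a positive continuous function of $\tau\in[0,1]$.
\end{proof}

\section{Symbols in modulation spaces}

We split Theorem \ref{main} into two statements, starting from the sufficient conditions.

\begin{theorem}\label{suff}
Assume \eqref{condp} and \eqref{condq}, and let $a\in M^{p,q}(\rdd)$. Then $\BJ(a)$ has a unique bounded extension from $\cM^{r_1,r_2}(\rd)$ to itself, and \eqref{est} holds.
\end{theorem}

The main step is an estimate for a fixed $\tau$.

\begin{proposition}\label{key}
Assume \eqref{condq}. For $a\in M^{q',q}(\rdd)$, $f,g\in\cS(\rd)$ and $\tau\in[0,1]$,
\[
c_\tau\,|\langle a,W_\tau(g,f)\rangle|\leq\|a\|_{M^{q',q}}\|f\|_{M^{r_1,r_2}}\|g\|_{M^{r_1',r_2'}} .
\]
\end{proposition}

\begin{proof}
We apply \eqref{orth} with $\gamma_1=\Phi$ and $\gamma_2=\Phi_\tau$, and then H\"older's inequality:
\[
c_\tau\,|\langle a,W_\tau(g,f)\rangle|\leq\|V_\Phi a\|_{L^{q',q}}\,\|V_{\Phi_\tau}W_\tau(g,f)\|_{L^{q,q'}} .
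\]
The first factor is $\|a\|_{M^{q',q}}$. To bound the second, put $F(v)=|V_\varphi f(-v)|$ and $G=|V_\varphi g|$. By \eqref{condq} we have $q\leq2$, and the exponents $r_i/q$, $r_i'/q$, $q'/q$ lie in $[1,\infty]$. They satisfy
\[
\frac q{r_i}+\frac q{r_i'}=q=1+\frac q{q'},\qquad i=1,2 .
\]
By Lemma \ref{product}, the $L^q$ norm of $V_{\Phi_\tau}W_\tau(g,f)(\cdot,Jw)$ equals $\big((F^q\ast G^q)(w)\big)^{1/q}$. Taking the $L^{q'}$ norm in $w$ and using \eqref{young}, we get
\begin{align*}
\|V_{\Phi_\tau}W_\tau(g,f)\|_{L^{q,q'}}^q&=\|F^q\ast G^q\|_{L^{q'/q}}\\
&\leq\|F^q\|_{L^{r_1/q,\,r_2/q}}\|G^q\|_{L^{r_1'/q,\,r_2'/q}}=\|f\|_{M^{r_1,r_2}}^q\|g\|_{M^{r_1',r_2'}}^q .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
By \eqref{condp}, $\|a\|_{M^{q',q}}\lesssim\|a\|_{M^{p,q}}$. Proposition \ref{key} and Lemmas \ref{average} and \ref{positive} therefore give
\[
|\langle\BJ(a)f,g\rangle|\lesssim\|a\|_{M^{p,q}}\|f\|_{M^{r_1,r_2}}\|g\|_{M^{r_1',r_2'}},\qquad f,g\in\cS(\rd).
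\]
By \eqref{dual}, this is \eqref{est} for $f\in\cS(\rd)$. Since $q\leq2$, the same argument applies with $(q,q)$ in place of $(r_1,r_2)$. Hence $\BJ(a)$ maps $\cS(\rd)$ into $M^{q,q}=\cM^{q,q}\subseteq\cM^{r_1,r_2}$, even when $r_1$ or $r_2$ is infinite. The density of $\cS(\rd)$ in $\cM^{r_1,r_2}$ completes the proof.
\end{proof}

We turn to the necessary conditions.

\begin{theorem}\label{nec}
Let $1\leq p,q,r_1,r_2\leq\infty$, and suppose that the inequality in \eqref{est} holds for all $a\in\cS(\rdd)$ and $f\in\cS(\rd)$. Then \eqref{condp} and \eqref{condr} are satisfied.
\end{theorem}

\begin{proof}
For $\lambda>0$ let $\varphi_\lambda(t)=\lambda^{d/2}\varphi(\lambda t)$ and $a_\lambda=\varphi_\lambda\otimes\varphi_{1/\lambda}$. Then
\[
a_\lambda(x,\omega)=\Phi(\lambda x,\omega/\lambda),\qquad W_\tau(\varphi_\lambda,\varphi_\lambda)(x,\omega)=\Phi_\tau(\lambda x,\omega/\lambda),
\]
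so that $\langle a_\lambda,W_\tau(\varphi_\lambda,\varphi_\lambda)\rangle=c_\tau$ for every $\lambda$. Lemmas \ref{average} and \ref{positive}, together with \eqref{dual} and the hypothesis, yield
\begin{equation}\label{test}
c\leq\langle\BJ(a_\lambda)\varphi_\lambda,\varphi_\lambda\rangle\lesssim\|a_\lambda\|_{M^{p,q}}\|\varphi_\lambda\|_{M^{r_1,r_2}}\|\varphi_\lambda\|_{M^{r_1',r_2'}} .
\end{equation}
Set $\mu=\lambda+\lambda^{-1}$. Completing the square, we find
\[
|V_\varphi\varphi_\lambda(x,\omega)|=(2/\mu)^{d/2}\,e^{-\pi(\lambda|x|^2+\lambda^{-1}|\omega|^2)/\mu},
\]
and therefore
\[
\|\varphi_\lambda\|_{M^{r,s}}\asymp\mu^{\frac d2(\frac1r+\frac1s-1)}\,\lambda^{\frac d2(\frac1s-\frac1r)},\qquad 1\leq r,s\leq\infty .
\]
Both exponents change sign when $(r,s)$ is replaced by $(r',s')$. So the product of the last two norms in \eqref{test} is $\asymp1$. Since $a_\lambda$ and $\Phi$ are tensor products, we are left with
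\[
1\lesssim\|a_\lambda\|_{M^{p,q}}=\|\varphi_\lambda\|_{M^{p,q}}\|\varphi_{1/\lambda}\|_{M^{p,q}}\asymp\mu^{d(\frac1p+\frac1q-1)} .
\]
Letting $\lambda\to+\infty$ we obtain $1/p+1/q\geq1$, which is \eqref{condp}. The left-hand side of \eqref{condr} is at most $1$, so \eqref{condr} holds as well.
\end{proof}

Theorem \ref{main} is now proved.

\begin{remark}
It is conjectured in \cite{cgn} that \eqref{condr} is the optimal condition. However, \eqref{condp} and \eqref{condr} do not imply boundedness, in any dimension. They hold for $p=r_1=r_2=1$, $q=\infty$, and $\delta\in M^{1,\infty}(\rdd)$ because $|V_\Phi\delta(z,\zeta)|=\Phi(z)$. The functions $g_\varepsilon(t)=e^{-\varepsilon|t|^2}$ satisfy $\|g_\varepsilon\|_{M^{\infty,\infty}}\leq\|\varphi\|_{L^1}$. By Lemma \ref{average} and monotone convergence, as $\varepsilon\to0^+$,
\[
\langle\BJ(\delta)\varphi,g_\varepsilon\rangle=\int_0^1\!\!\int_{\rd}g_\varepsilon(\tau y)\varphi((1-\tau)y)\,dy\,d\tau\longrightarrow\int_0^1\frac{\|\varphi\|_{L^1}}{(1-\tau)^d}\,d\tau=+\infty .
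\]
Hence $\BJ(\delta)\varphi\notin M^{1,1}(\rd)$, by \eqref{dual}. (The value of $Q$ at the origin is also the starting point of the $L^2$ counterexamples in \cite{sst}.) We do not determine here whether \eqref{condq} can be relaxed when $p<\infty$.
\end{remark}

\end{document}
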